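\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title[Hodge Groups and Lefschetz Groups]{Hodge Groups and Lefschetz Groups of Hodge Structures with Hodge Numbers $(n,0,\ldots,0,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hodge and Lefschetz groups of a simple polarizable $\Q$-Hodge structure with Hodge numbers $(n,0,\ldots,0,n)$. For every $n$ and every weight, we determine exactly which numerical invariants of the endomorphism algebra force the two groups to have the same derived group. When $n=2p$, for $p$ an odd prime, we classify the Hodge groups with no condition on the endomorphism algebra. This completes and corrects a theorem of Flapan. As an application, divisors and Weil classes generate the Hodge rings of all powers of all simple abelian varieties of dimension $n$ if and only if $n$ is $1$, $6$, or a prime.
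\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a simple polarizable $\Q$-Hodge structure of weight $w\ge1$ with Hodge numbers $(n,0,\ldots,0,n)$, so that $V_\C=V^{w,0}\oplus V^{0,w}$ with both summands of dimension $n$. For odd $w$, such a $V$ amounts to a simple complex abelian variety of dimension $n$, up to isogeny. The possible endomorphism algebras $L$ of $V$ were found by Shimura \cite{shimura} in weight $1$ and by Totaro \cite{totaro} in general. The algebra $L$ gives an upper bound for the Hodge group $Hg(V)$, namely the Lefschetz group $Lef(V)$. The problem is to decide how far below this bound the Hodge group can lie.

Tankeev \cite{tan82} and Ribet \cite{ribet} proved that the two groups agree for simple abelian varieties of prime dimension, and Moonen and Zarhin \cite{mz} settled dimension $4$. Flapan \cite{flapan} extended these results to all weights and went on to $n=2p$, for $p$ an odd prime, a case also studied by Tankeev \cite{tan99}. Flapan's theorem for $n=2p$ concerns algebras of Types I, II, and III. It concerns Type IV only when $L$ contains an imaginary quadratic field of Weil type and, if $[L:\Q]=4p$, only when $L/\Q$ is Galois.

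In this paper, we first treat all $n$. Call $V$ \emph{exotic} if $Hg(V)$ and $Lef(V)$ have different derived groups. For Types I, II, and III this just means $Hg(V)\neq Lef(V)$. Let $g$ be the degree of the maximal totally real subfield of the center of $L$, let $q^2$ be the dimension of $L$ over its center, and let $r$ be the dimension of an irreducible constituent of $V_\C$. Theorem \ref{main1} states that an exotic $V$ with given Albert type, weight, and invariants $(g,q,r)$ exists \emph{if and only if} one of the corresponding conditions of Table \ref{exotic} holds. It follows that no exotic $V$ exists for a given $n$ exactly when $n$ is $1$, a prime, or a product of two distinct primes other than $35$ and the triangular numbers $10,15,21,55,91,\ldots$ (Corollary \ref{byn}).

\begin{table}[ht]
\caption{The invariants for which exotic Hodge structures exist}\label{exotic}
\renewcommand{\arraystretch}{1.25}
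\begin{tabular}{|l|c|l|}
\hline
Symplectic case: & S1 & $r=\binom{2j}{j}$ with $j\ge3$ odd\\
Types I, II with $w$ odd, & S2 & $r=b^k$ with $b$ even and $k\ge3$ odd\\
Type III with $w$ even & S3 & $g\ge2$, $4\mid r$, and $r\ge8$\\
\hline
Orthogonal case: & O1 & $r=\binom{2j}{j}$ with $j\ge4$ even\\
Types I, II with $w$ even, & O2 & $r=b^k$ with $b\ge4$ even and $k\ge2$, or $r=2^k$ with $k\equiv3 \bmod 4$\\
Type III with $w$ odd & O3 & $g\ge2$, $4\mid r$, and $r\ge8$\\
 & O4 & $g$ is composite and $r=4$\\
\hline
Unitary case: & U1 & $g=1$, $r=\binom{a}{j}^k$ with $1\le j<\frac a2$, $jk>1$, and $q\mid \frac{a}{\gcd(a,j)}$\\
Type IV & U2 & $g$ is prime, $r$ is composite, and $q<r$ if $r$ is a prime power\\
 & U3 & $g$ is composite and $r\ge2$\\
\hline
\end{tabular}
\end{table}

We then classify the Hodge groups for $n=2p$ and arbitrary $L$ (Theorem \ref{main2}). Apart from the Lefschetz group and a subgroup of codimension $1$ cut out by Weil classes, there are two exotic groups when $p=5$ and two explicit families of tori. The first family comes from pairs of subsets of $\Z/p$ satisfying a quadratic identity, and the second from Paley conference matrices. In particular, when $L$ is a CM field of degree $4p$, the dimensions of $Hg(V)$ that occur are $2p$ and $2p-1$, together with $p$ if $p\ge5$ and $p+1$ if $p\equiv1 \bmod 4$.

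This classification shows that \cite[Theorem 12.7]{flapan} needs correction even under its own hypotheses. There is an exception with $p=5$ and $L=\Q$. The Hodge group is not semisimple when $L$ is a CM field of degree $4$ or $2p$. Finally, for $p\ge7$ a Galois CM field of degree $4p$ can give a Hodge group of dimension $p$ rather than $2p-1$. We use only background material from \cite{flapan}.

Our starting point is the classification of symplectic embeddings by Satake \cite{satake} and Deligne \cite{del79}, combined with the genericity argument of Green, Griffiths, and Kerr \cite{ggk}. The tensor constructions go back to Mumford \cite{mumford}, Satake, and Addington \cite{addington}. That the symplectic rows of Table \ref{exotic} are necessary for abelian varieties is essentially known, by Ribet \cite{ribet} for $r\equiv2\bmod4$, by Moonen and Zarhin \cite{mz} for $r=4$, and by Tankeev and Pink \cite{pink} for $g=1$. This includes the numerical exception $r=20$ behind the case $p=5$. For Type III with $r\equiv 2\bmod 4$, see \cite{cantoral}. To our knowledge, the complete table and its sharpness are new. Dodson \cite{dod84} constructed degenerate CM types in every composite dimension. Our analysis of CM types begins, as do those of Ribet and Dodson \cite{dod87}, with a Galois element of order $p$.

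There are limits to what we prove. For general $n$ we characterize the Hodge groups (Theorem \ref{criterion}) but do not list them. For $n=2p$, whether the Paley torus occurs is, for some primes such as $p=13$, equivalent to an instance of the inverse Galois problem that we do not solve (Remark \ref{igp}). We construct no new algebraic cycles.

Sections \ref{background} and \ref{marksec} contain the background and the general characterization. Sections \ref{selfdual} and \ref{typeiv} establish Table \ref{exotic}, type by type. Section \ref{cm} treats CM fields of degree $4p$, and is the only place where an argument uses the classification of finite simple groups. The main results are assembled in Section \ref{results} and applied to abelian varieties in Section \ref{applications}.

\section{Background on Hodge Structures}\label{background}

\subsection{The Hodge Group and the Lefschetz Group}
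Let $V$ and $L$ be as above. Let $x\in\End(V_\C)$ act by $\frac12$ on $V^{w,0}$ and by $-\frac12$ on $V^{0,w}$. Then $Hg(V)$ is the smallest $\Q$-subgroup of $GL(V)$ whose complex Lie algebra contains $x$. It is connected and reductive, with commutant $L$. Let $F_0$ be the center of $L$ and $F$ the maximal totally real subfield of $F_0$. Put $\Sigma=\mathrm{Hom}(F_0,\C)$. We have
\[V_\C=\bigoplus_{\sigma\in\Sigma}W_\sigma^{\oplus q},\qquad 2n=[F_0:\Q]\,q\,r,\qquad q\mid r,\]
where the $W_\sigma$ are pairwise non-isomorphic irreducible representations of $Hg(V)_\C$ of dimension $r$.

The group $Lef(V)$ is the identity component of the centralizer of $L$ in the isometry group of a polarization. Over $\C$ it is $Sp(r)^g$, $SO(r)^g$, or $GL(r)^g$, according to the three cases of Table \ref{exotic}. Each $W_\sigma$ is the standard representation of one factor, or its dual. In the first two cases $F_0=F$ and $Hg(V)$ is semisimple. In the third, $W_{\bar\sigma}\cong W_\sigma^*$, and the center of $Lef(V)$ is the torus $U_{F_0}=\{u\mid u\bar u=1\}$. For these facts see \cite[Sections 2, 4, 5]{flapan}.

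\subsection{Representations with Two Eigenvalues}
Let $U$ be a nontrivial irreducible representation of a simple complex Lie algebra $\g$, and let $\xi\in\g$ be semisimple. We call $(\g,U,\xi)$ \emph{admissible} if $\xi$ has exactly two eigenvalues on $U$ and they differ by $1$. Up to automorphisms of $\g$, the admissible triples are those of Table \ref{adm}, in which $\varpi_b$ is the $b$-th fundamental coweight; see \cite[1.3.9]{del79} and \cite[\S3]{serre}. Every self-dual $U$ in the table has even dimension. Since $\binom aj$ is composite for $2\le j\le a-2$, a $U$ of prime dimension is the standard representation of some $\mathfrak{sl}_a$ or its dual.

\begin{table}[ht]
\caption{Admissible triples ($+$ orthogonal, $-$ symplectic)}\label{adm}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & $U$ & $\dim U$ & $\xi$ & Self-dual cases\\
\hline
$\mathfrak{sl}_a$ & $\bigwedge^j\C^a$ & $\binom aj$ & $\varpi_b$, with $j$ or $b$ in $\{1,a-1\}$ & $(-1)^j$ if $a=2j$\\
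$\mathfrak{sp}_{2a}$ & standard & $2a$ & $\varpi_a$ & $-$\\
$\mathfrak{so}_{2a}$ & standard & $2a$ & $\varpi_a$ & $+$\\
$\mathfrak{so}_{2a+1}$ & spin & $2^a$ & $\varpi_1$ & $+$ if $a\equiv0,3$; $-$ if $a\equiv1,2 \bmod 4$\\
$\mathfrak{so}_{2a}$ & half-spin & $2^{a-1}$ & $\varpi_1$ & $+$ if $a\equiv0$; $-$ if $a\equiv2\bmod 4$\\
\hline
\end{tabular}
\end{table}

\subsection{Tits Classes}
We use the following results of Tits \cite{tits}; see also \cite[\S27]{boi}. Let $G$ be a connected reductive $\Q$-group. Let $W$ be an irreducible representation of $G_\C$ whose isomorphism class has field of definition $F_0$. Then $W$ occurs in a unique irreducible $\Q$-representation of $G$. The commutant of that representation is a division algebra with center $F_0$, and we write $\beta(W)\in\Br(F_0)$ for its class. The same definition applies over any number field.

The class $\beta(W)$ depends only on the character by which the center of the simply connected cover of $G^{\mathrm{der}}$ acts on $W$, and depends on it additively. Tensor induction corresponds to corestriction. Index and order agree in the Brauer group of a number field, so \emph{the index $q$ divides the order of this central character}.

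\section{Hodge Representations}\label{marksec}

Let $H$ be a connected reductive $\Q$-subgroup of $GL(V)$ acting irreducibly on a $\Q$-vector space $V$ of dimension $2n$. Let $Z$ be its connected center. Write $\h_\C=\mathfrak z\oplus\bigoplus_{i\in I}\g_i$ with the $\g_i$ simple, and write the irreducible constituents of $V_\C$ as
\[W_\sigma=\chi_\sigma\otimes\bigotimes_{i\in I(\sigma)}W_{\sigma,i}.\]
Here $\chi_\sigma$ is a character of $\mathfrak z$ and $W_{\sigma,i}$ is a nontrivial irreducible representation of $\g_i$. The absolute Galois group of $\Q$ acts on $I$, and acts transitively on the indices $\sigma$.

\begin{defn}
Let $x=z+\sum x_i\in\h_\C$, and call $i$ \emph{active} if $x_i\ne0$. We say that $x$ is a \emph{marking} of weight $w$ if the following hold.
\begin{enumerate}
\item[(M1)] Each $I(\sigma)$ has at most one active element. If it has one, say $i$, then $(\g_i,W_{\sigma,i},x_i)$ is admissible and $\chi_\sigma(z)=\frac12-\lambda$, where $\lambda$ is the larger eigenvalue of $x_i$ on $W_{\sigma,i}$. If it has none, then $\chi_\sigma(z)=\pm\frac12$.
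\item[(M2)] Every Galois orbit in $I$ has an active element, and the Galois conjugates of $z$ span $\mathfrak z$.
\item[(M3)] The group $Z(\R)$ is compact and every $\g_i$ is defined over $\R$. The real form of $\g_i$ is compact unless $w$ is odd and $i$ is active. In that case it is the Hermitian form with Cartan involution conjugate to $\exp(\pi\ii\,\mathrm{ad}\,x_i)$.
\end{enumerate}
\end{defn}

The next theorem is in substance due to Satake and Deligne when $w$ is odd.

\begin{thm}\label{criterion}
The group $H$ is the Hodge group of a polarizable Hodge structure on $V$ of weight $w$ with Hodge numbers $(n,0,\ldots,0,n)$ if and only if it has a marking of weight $w$. In that case the element $x$ of Section \ref{background} is a marking.
\end{thm}

\begin{proof}
Suppose $H=Hg(V)$. An active $x_i$ has at least two eigenvalues on $W_{\sigma,i}$. Two active elements of $I(\sigma)$ would therefore give $x$ at least three eigenvalues on $W_\sigma$. This proves (M1). The $\chi_\sigma(z)$ are then rational, so the conjugates of $z$ span the Lie algebra of a $\Q$-subtorus. Thus (M2) follows from the minimality of $H$. The polarization shows that conjugation by the Weil operator is a Cartan involution of $H_\R$. This involution is $\exp(\pi\ii\,\mathrm{ad}\,x)$ for odd $w$ and the identity for even $w$, which gives (M3).

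Conversely, let $x$ be a marking. By (M1) it acts semisimply with eigenvalues $\pm\frac12$. By (M3) we may conjugate the $x_i$ so that $\bar x=-x$ and so that conjugation by $C$ is a Cartan involution. Here $C=\exp(\pi\ii x)$ for odd $w$ and $C=1$ for even $w$. The eigenspaces of $x$ then define a Hodge structure with the required Hodge numbers. By \cite[2.8]{del72}, there is an $H$-invariant real bilinear form for which $\langle u,Cv\rangle$ is symmetric and positive definite. Among invariant $(-1)^w$-symmetric forms this is an open condition, so we may take the form rational. Up to sign, it polarizes the Hodge structure defined by $\mathrm{Ad}(u)x$ for every $u\in H(\R)^0$.

There are only countably many rational subspaces of $\h$. Hence, for $u$ outside countably many proper analytic subsets, a rational subspace whose complexification contains $\mathrm{Ad}(u)x$ contains the whole orbit of $x$. The span of that orbit is an ideal containing $z$ and every active $\g_i$. By (M2) the subspace is $\h$, so the Hodge group for such a $u$ is $H$.
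\end{proof}

By (M2), every $W_{\sigma,i}$ is Galois conjugate to one with $i$ active, and so appears in Table \ref{adm}. All our examples will come from the following consequence of the theorem and of Tits's results.

\begin{cor}\label{recipe}
Let $G$ be a simply connected semisimple $\Q$-group, possibly trivial, and let $F_0\subset\C$ be a totally real or CM field. Let $W$ be an irreducible representation of $G_\C$ whose class is defined over $F_0$, with conjugates $W_\sigma$ for $\sigma\in\mathrm{Hom}(F_0,\C)$. Choose elements $x_i$ and numbers $z_\sigma=-z_{\bar\sigma}$ that satisfy \textup{(M1)} with $\chi_\sigma(z)=z_\sigma$, the first half of \textup{(M2)}, and \textup{(M3)}. Let $Z\subseteq U_{F_0}$ be the subtorus generated by $z=(z_\sigma)$, acting on $W_\sigma$ through $\sigma$; it is trivial if $F_0$ is totally real.

If the $W_\sigma$ are pairwise non-isomorphic under $Z\times G$, then the image of $Z\times G$ is the Hodge group of a simple $V$ of weight $w$. Its endomorphism algebra has center $F_0$ and class $\beta(W)$. \qed
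\end{cor}

When $G$ is a Weil restriction from a totally real field, its simple factors are indexed by real places. To describe an example we then need only say which places are active, since (M3) dictates the real forms.

\section{Hodge Groups for Type I/II/III Endomorphism Algebras}\label{selfdual}

\begin{prop}\label{nec123}
If $V$ is exotic of Type I, II, or III, then one of \textup{S1--S3} holds in the symplectic case, and one of \textup{O1--O4} holds in the orthogonal case.
\end{prop}

\begin{proof}
Here $z=0$, so each $I(\sigma)$ has exactly one active element. Each $W_{\sigma,i}$ is self-dual and hence of even dimension. Put $k=|I(\sigma)|$.

Suppose first that the image of $\h_\C$ in $\End(W_\sigma)$ is a proper subalgebra of $\mathfrak{sp}_r$ or $\mathfrak{so}_r$. If $k=1$, Table \ref{adm} leaves two possibilities. The first is $\bigwedge^j\C^{2j}$ with $j\ge3$, which gives S1 or O1. The second is a spin or half-spin representation of dimension $2^e$ with $e\geq 3$. Then $e\equiv1,2\bmod4$ in the symplectic case and $e\equiv0,3\bmod4$ in the orthogonal case. Writing $2^e=4^{e/2}$ for even $e$, we obtain S2 or O2.

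If $k\ge2$, then $4\mid r$. Also $r\ne4$, because $\mathfrak{sl}_2\times\mathfrak{sl}_2$ acts on $\C^2\otimes\C^2$ as all of $\mathfrak{so}_4$. For $g\ge2$ this is S3 or O3. For $g=1$, the set $I=I(\sigma)$ has a single active element, so by (M2) it is a single Galois orbit (compare \cite{borovoi}). Hence $W_\sigma$ is a tensor product of $k$ copies of one self-dual representation, of even dimension $b$. In the symplectic case $k$ is odd, which is S2. In the orthogonal case either $b\ge4$, or $b=2$ and $r=4^{k/2}$ with $k\ge4$ even. Both give O2.

Suppose now that the image is all of $\mathfrak{sp}_r$ or $\mathfrak{so}_r$. As $V$ is exotic, some $i$ lies in $I(\sigma)\cap I(\tau)$ with $\sigma\ne\tau$, and so $g\ge2$. If the image is simple, then $W_\sigma$ and $W_\tau$ are non-isomorphic but differ by an automorphism of $\g_i$. This forces $\g_i=\mathfrak{so}_8$, and O3 holds.

There remains the image $\mathfrak{so}_4$. Form the graph with vertex set $I$ and the $g$ distinct edges $I(\sigma)$. The Galois group is transitive on edges, every edge has exactly one active end, and some vertex lies on two edges. Suppose $g$ is prime. The components have equally many edges, so the graph is connected, and its unique bipartition is into active and inactive vertices. If there were two Galois orbits of vertices, they would also form a bipartition, contrary to (M2). So the graph is regular, of degree $e\ge2$, with $f\ge e$ vertices on each side. Then $g=ef$, a contradiction. Thus O4 holds.
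\end{proof}

\begin{lem}\label{forms}
Let $K$ be totally real. Let $U$ be the standard representation of $\mathfrak{sp}_b$, the standard representation of $\mathfrak{so}_b$ with $b\ge6$ even, the representation $\bigwedge^j\C^{2j}$, or the spin representation of $\mathfrak{so}_{2a+1}$ with $a\ge3$. At each real place of $K$, choose the compact form or the Hermitian form attached to the coweight in Table \ref{adm}. Then every $D\in\Br(K)[2]$ whose real invariants are those of $U$ for the chosen forms equals $\beta(U)$ for a simply connected $K$-form having these real forms.
\end{lem}

\begin{proof}
Represent $D$ by a quaternion algebra, possibly split. For $\mathfrak{sp}_b$, take a hermitian form of rank $b/2$ over $D$ that is definite at the ramified real places. For $\mathfrak{so}_b$, take a skew-hermitian form of rank $b/2$ whose associated quadratic forms at the split real places are definite. Both exist by weak approximation.

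For $\bigwedge^j\C^{2j}$, write $D=(K'/K,\alpha)$ with $K'$ a CM field. A hermitian form $h$ of rank $2j$ over $K'$ gives $\beta(U)=(K'/K,(-1)^j\det h)$ \cite[10.35]{boi}. The hypothesis on the real invariants lets us choose a diagonal $h$ with the required signatures and with $(-1)^j\det h=\alpha$.

For the spin representation, $\beta(U)$ is the class of the even Clifford algebra. By the Hasse--Minkowski existence theorem, a quadratic form of rank at least $7$ with given signatures can have any compatible class.
\end{proof}

\begin{prop}\label{ex123}
Fix a weight, one of the Types I, II, III, and a pair $(g,r)$ satisfying one of the corresponding conditions in Table \ref{exotic}. Then there is an exotic $V$ with these invariants.
\end{prop}

\begin{proof}
Let $F$ be totally real of degree $g$. We apply Corollary \ref{recipe} in two ways.

(a) Let $K/F$ be a totally real extension of degree $k$, and let $(G_0,U)$ be a $K$-form from Lemma \ref{forms}. Make exactly one place of $K$ active above each real place of $F$. Take $G=R_{K/\Q}G_0$ and $W_\sigma=\bigotimes_{\tau\mid\sigma}U_\tau$. Then $\beta(W)=\mathrm{cores}_{K/F}\,\beta(U)$.

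With $k=1$ and $U=\bigwedge^j\C^{2j}$, we get S1 and O1. With $\mathfrak{sp}_b$, we get S2, as well as $r=b^k$ in O2 for even $k$. For odd $k$ in O2, use $\mathfrak{so}_b$ if $b\ge6$, and use $\mathfrak{sp}_2$ with an extension of degree $2k$ if $b=4$. For $r=2^k$ with $k\equiv3\bmod4$, use $K=F$ and the spin representation of $\mathfrak{so}_{2k+1}$. This covers $r=8$ in S3 and O3 as well.

(b) Let $F_1\subseteq F$ have degree at least $2$. Let $(G_1,U_1)$ be an $F_1$-form of $\mathfrak{sp}_2$, active at exactly one place $v$. Let $(G_2,U_2)$ be an $F$-form of $\mathfrak{sp}_{r/2}$ or $\mathfrak{so}_{r/2}$, active exactly at the places not above $v$. Both act by their standard representations. Take $G=R_{F_1/\Q}G_1\times R_{F/\Q}G_2$ and $W=U_1\otimes U_2$. Then $\beta(W)=\mathrm{res}\,\beta(U_1)+\beta(U_2)$. With $F_1=F$, we get S3 and O3 for $r\ge12$. If $g$ is composite, choose $F$ so that we can take $F_1\ne F$. With $\mathfrak{sp}_2$ as second factor, this gives O4, because $G_\C$ then has fewer than $2g$ simple factors.

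In every case the $W_\sigma$ involve different sets of simple factors, so they are non-isomorphic. The resulting $V$ is exotic by construction.

It remains to obtain the prescribed type. Corestriction adds local invariants. So by changing $\beta(U)$ or $\beta(U_2)$ at finite places, we can make $\beta(W)$ any class in $\Br(F)[2]$ with the same real invariants. Each choice yields a polarizable Hodge structure. The sign of $W$ and the parity of $w$ therefore determine, through the description of $Lef(V)$, whether these real invariants are all zero (Types I and II) or all nonzero (Type III). Hence every type allowed by the sign and the parity occurs.
\end{proof}

\begin{rem}
Row O4 shows that \cite[Propositions 9.2 and 10.2]{flapan} can fail in the orthogonal case when $g$ is composite.
\end{rem}

\section{Hodge Groups for Type IV Endomorphism Algebras}\label{typeiv}

Let $V$ be of Type IV. Let $M$ be the space of functions $f\colon\Sigma\to\Q$ with $f(\bar\sigma)=-f(\sigma)$. This is the rational cocharacter space of $U_{F_0}$. Define $\delta\in M$ by
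\[\delta(\sigma)=\dim W_\sigma^{w,0}-\dim W_\sigma^{0,w},\]
and let $N\subseteq M$ be the span of the Galois translates of $\delta$. An imaginary quadratic field $E\subseteq F_0$ is of \emph{Weil type} if its two embeddings occur equally often in $V^{w,0}$. We write $Lef_E(V)$ for the kernel of $\det_E$ on $Lef(V)$.

\begin{lem}\label{center}
The connected center of $Hg(V)$ has rational cocharacter space $N$. Suppose that $V$ is not exotic and $L$ is a field. If $N=M$, then $Hg(V)=Lef(V)$. If $N$ has codimension $1$, then $Hg(V)=Lef_E(V)$ for an imaginary quadratic field $E\subseteq L$ of Weil type.
\end{lem}

\begin{proof}
Taking the trace of $x$ on $W_\sigma$ gives $z=\delta/2r$, so the first two claims follow from (M2). If $N^\perp$ is a line, then by transitivity it is spanned by a function $\psi$ with values $\pm1$. The Galois group acts on $\psi$ by an odd quadratic character that is trivial on the stabilizer of each $\sigma$. This character cuts out an imaginary quadratic field $E\subseteq L$, and $\psi(\sigma)$ records $\sigma|_E$. The relation $\delta\perp\psi$ says that $E$ is of Weil type. Over $\C$, the group $Lef_E(V)$ is the kernel of $\prod_{\psi(\sigma)=1}\det_{W_\sigma}$. It is connected, and has the same Lie algebra as $Hg(V)$.
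\end{proof}

\begin{prop}\label{nec4}
If $V$ is exotic of Type IV, then one of \textup{U1--U3} holds.
\end{prop}

\begin{proof}
If $r=1$, both groups are tori. So $r\ge2$, and there is nothing more to prove when $g$ is composite.

Let $g=1$. Then $I(\sigma)=I$ has a single active element and is a single Galois orbit. So $W_\sigma$ is $\chi_\sigma$ times a tensor product of $k$ copies of one representation $U$ or its dual. If $U$ were self-dual, the active $x_i$ would have eigenvalues $\pm\frac12$. Then $z=0$ and $W_\sigma\cong W_{\bar\sigma}$, which is false. So there are two possibilities. If $U=\bigwedge^j\C^a$ with $1\le j<a/2$, then $jk>1$ because $V$ is exotic. The central character has order $a/\gcd(a,j)$, so U1 holds. If $U$ is a half-spin representation of $\mathfrak{so}_{2a}$ with $a\ge5$ odd, then $q\mid4$ and $r=\binom41^{k(a-1)/2}$. Again U1 holds.

Let $g$ be prime. Suppose $[\h_\C,\h_\C]$ acts on each $W_\sigma$ as all of $\mathfrak{sl}_r$. We then have an equivariant surjection from the $g$ real places of $F$ to $I$. It is not injective, as $V$ is exotic, so $|I|=1$. The unique factor is therefore active for every Galois conjugate $x'$ of $x$. By (M1), the value of $\chi_\sigma$ on the central part of $x'$ depends only on the restriction of $W_\sigma$ to this factor. By (M2), so does $\chi_\sigma$ itself. There are at most two possible restrictions, so $|\Sigma|\le2$, a contradiction.

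Hence the image is smaller than $\mathfrak{sl}_r$, and $r$ is composite. The order of the central character of $W_\sigma$ is the least common multiple of the orders for the $W_{\sigma,i}$. By Table \ref{adm}, each of these orders is at most $\dim W_{\sigma,i}$, with equality only for the standard representation of some $\mathfrak{sl}_a$ or its dual. If $q=r$ were a prime power, one of them would be divisible by $r$, and the image would be $\mathfrak{sl}_r$. So U2 holds.
\end{proof}

\begin{prop}\label{ex4}
Fix a weight and integers $g,q,r$ with $q\mid r$ satisfying one of \textup{U1--U3}. Then there is an exotic $V$ of Type IV with these invariants.
\end{prop}

\begin{proof}
Fix an imaginary quadratic field $E$. Let $K=K^+E$ with $K^+$ totally real. Let $\mathfrak p$ be a prime of $K$ above a rational prime that splits completely in all the fields under consideration. For $\alpha\in\frac1a\Z/\Z$, consider the central simple $K$-algebra of degree $a$ with invariants $\alpha$ at $\mathfrak p$, $-\alpha$ at $\bar{\mathfrak p}$, and $0$ elsewhere. Its corestriction to $K^+$ is trivial, so it has a unitary involution \cite[3.1]{boi}. By weak approximation the signatures may be prescribed. Write $G(K,a,\alpha)$ for the Weil restriction to $\Q$ of its special unitary group. At active places we use $\varpi_1$. Whenever $I(\sigma)$ has an active element, (M1) determines $z_\sigma$.

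\emph{Case \textup{U1}.} Take $F_0=E$ and $[K^+:\Q]=k$. Take $G=G(K,a,\alpha)$ with one active place, and let $W$ be tensor induced from $\bigwedge^j\C^a$. Then $\beta(W)$ has invariants $\pm j\alpha$, and we can choose $\alpha$ so that $j\alpha$ has order $q$. Since $j<a/2$, we have $W\not\cong W^*$.

\emph{Case \textup{U2} with $r\ne4$.} Write $r=r_1r_2$ with $r_1\ge2$, $r_2\ge3$, and $q\mid\mathrm{lcm}(r_1,r_2)$. Coprime factors will do if $r$ is not a prime power. If $r=\ell^e$ with $\ell$ prime, take $r_1=\ell$. Write $1/q=\alpha_1+\alpha_2$ with $\alpha_i\in\frac1{r_i}\Z/\Z$. Take $F_0=FE$ and $G=G(F_0,r_1,\alpha_1)\times G(F_0,r_2,\alpha_2)$, acting on the tensor product of the standard representations. Make the first factor active at one place and the second at all the others. The class $\beta(W)$ has index $q$, and the $W_\sigma$ are non-isomorphic because $r_2\ge3$.

\emph{Case \textup{U3} with $r\ge3$.} Write $g=g_1g_2$ with $g_1,g_2\ge2$. Take linearly disjoint totally real cyclic fields $F_1,F_2$ of these degrees, and put $F_0=F_1F_2E$. Then $\Sigma=\Z/g_1\times\Z/g_2\times\{\pm\}$, with the Galois group acting by translations. Let $G=G(F_1E,r,1/q)$ act by its standard representation, with only the place $0\in\Z/g_1$ active. Put $z_{(1,0,+)}=-\frac12$, and put $z_{(i,j,+)}=\frac12$ for all other pairs $(i,j)$ with $i\ne0$.

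Embeddings that differ on $F_1E$ give non-isomorphic representations of $G$. Two distinct embeddings that agree on $F_1E$ can be translated to $(1,0,+)$ and $(1,j,+)$ with $j\neq0$, where $z$ takes different values. So they give different characters of $Z$. The index is $q$, and $V$ is exotic because $G_\C$ has only $g_1<g$ simple factors.

\emph{Case \textup{U2} with $r=4$, and Case \textup{U3} with $r=2$.} Here $q\le2$. In the first case put $F_1=F$. In the second, choose $\Q\subsetneq F_1\subsetneq F$. Let $G$ be the Weil restriction of an $F_1$-form of $Sp(r)$ that is active at exactly one place $v$. By Lemma \ref{forms}, we may assume that its class $D$ ramifies at a finite prime $\mathfrak p$ that splits completely in $F$.

By weak approximation, choose a CM extension $F_0/F$ with two properties. First, the primes of $F$ above the finite ramified primes of $D$ do not split in $F_0$ if $q=1$, while one prime above $\mathfrak p$ splits if $q=2$. Thus $D\otimes F_0$ has index $q$. Second, above some further rational prime that splits completely in $F$, exactly one prime ramifies in $F_0$. An inertia element then exchanges one pair $\sigma,\bar\sigma$ and fixes the rest of $\Sigma$. So the Galois group contains all such exchanges, and $M$ is irreducible.

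Put $z_\sigma=0$ above $v$ and $z_\sigma=\pm\frac12$ elsewhere. Then $z\ne0$, so $Z=U_{F_0}$, and the $W_\sigma$ are non-isomorphic. The resulting $V$ is exotic, since $Sp(4)\ne SL(4)$ in the first case and $F_1\ne F$ in the second.
\end{proof}

\section{Hodge Groups for CM Fields of Degree $4p$}\label{cm}

Let $p$ be an odd prime, and suppose $L$ is a CM field of degree $4p$ and $n=2p$. Choosing one embedding from each conjugate pair identifies $M$ with $\Q^\Omega$, where $\Omega=\mathrm{Hom}(F,\R)$ has $2p$ elements. The Galois group $\Gamma$ of the normal closure of $L$ acts faithfully on $M$ by signed permutation matrices. It is transitive on $\Omega$, and complex conjugation acts as $-1$. The vector $\delta$ is a \emph{sign vector}, meaning that its entries are $\pm1$, and $N$ is spanned by the translates $\gamma\delta$. The $W_\sigma$ are non-isomorphic exactly when
\begin{equation}\tag{S}
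\text{no two coordinates agree on $N$ up to sign.}
\end{equation}
The Hodge group is the torus $T(N)\subseteq U_L$ with rational cocharacter space $N$. The subspace $N$ up to signed permutations is the same datum as $T(N)_\C$ up to conjugacy in $GL(V_\C)$.

Conversely, suppose we are given such a pair $(\Gamma,\delta)$ with $\Gamma=\Gamma_0\times\{\pm1\}$, where $\Gamma_0$ is the Galois group of a totally real field. Adjoining an imaginary quadratic field realizes $\Gamma$ with complex conjugation $-1$. Corollary \ref{recipe}, with $G=1$ and $z=\delta/2$, then realizes $T(N)$ as a Hodge group in every weight.

\subsection{Two Families of Tori}
Let $\zeta=e^{2\pi\ii/p}$. For a function $u$ on $\Z/p$ put $u(\zeta)=\sum u_j\zeta^j$ and $u(1)=\sum u_j$. For $A\subset\Z/p$ put $A(\zeta)=\sum_{j\in A}\zeta^j$, and let $\delta_A$ be $1$ on $A$ and $-1$ elsewhere. Write $\mathbf 1$ for the constant function $1$.

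\begin{defn}\label{cyclic}
Let $A,B$ be nonempty proper subsets of $\Z/p$, with $B$ not a translate of $A$ or of its complement. Suppose that
\begin{equation}\label{identity}
B(\zeta)B(\zeta^k)=\varepsilon\,A(\zeta)A(\zeta^k)
\end{equation}
for some $\varepsilon=\pm1$ and some $k\in(\Z/p)^\times$ of even order. Let $N\subset\Q^{\Z/p}\oplus\Q^{\Z/p}$ be spanned by the simultaneous cyclic shifts of $(\delta_A,\delta_B)$, together with $(\mathbf 1,0)$ and $(0,\mathbf 1)$ if $\varepsilon=-1$. We call $N$ a \emph{cyclic space} and $T(N)$ a \emph{cyclic torus}. Its dimension is $p$ if $\varepsilon=1$ and $p+1$ if $\varepsilon=-1$.
\end{defn}

Put $t=B(\zeta)/A(\zeta)$, and let $\nu$ be the automorphism $\zeta\mapsto\zeta^k$. We let $\nu$ act on functions so that $u^\nu(\zeta)=u(\zeta^k)$ and $u^\nu(1)=u(1)$. Then \eqref{identity} reads $t\,t^\nu=\varepsilon$. The condition on translates says that $t$ is not a root of unity. Indeed, if $t=\pm\zeta^a$, then $\delta_B$ differs from a shift of $\pm\delta_A$ by a constant, which must be $0$ as $\delta_B$ is not constant.

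\begin{lem}\label{eta}
Let $t\in\Q(\zeta)$ satisfy $t\,t^\nu=1$. There is a sign $\eta$ such that $v(1)=\eta\,u(1)$ for every sign vector $(u,v)$ with $u$ nonconstant and $v(\zeta)=t\,u(\zeta)$.
\end{lem}

\begin{proof}
The automorphism $\nu$ fixes the prime $(1-\zeta)$ and acts trivially on its residue field. So $t$ is a unit at this prime and is congruent to some $\eta=\pm1$. Hence $v(1)\equiv\eta\,u(1)\bmod p$. Both sides are odd, and both have absolute value less than $p$ because $u$ and $v$ are nonconstant. So they are equal.
\end{proof}

\begin{prop}\label{cycex}
Every cyclic torus is a Hodge group, in every weight. Cyclic tori of dimension $p$ exist if and only if $p\ge5$. Cyclic tori of dimension $p+1$ exist if and only if $p\equiv1\bmod4$.
\end{prop}

\begin{proof}
We have $t^{\nu^2}=t$. If the order of $k$ is $2$ modulo $4$, then complex conjugation is an odd power of $\nu$, so $\varepsilon=t\bar t>0$. Thus $\varepsilon=-1$ forces $4$ to divide the order of $k$, and so $p\equiv1\bmod4$.

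It follows that the signed permutation
\begin{equation}\label{swap}s(u,v)=(v^\nu,\varepsilon u^\nu)\end{equation}
has the same order as $k$. Together with the shifts and $-1$, it generates a transitive group $\Gamma\cong(\Z/p\rtimes\langle k\rangle)\times\{\pm1\}$. The space $N$ is the sum of
\begin{equation}\label{nprime}N'=\{(u,v)\mid u(1)=v(1)=0,\ v(\zeta)=t\,u(\zeta)\}\end{equation}
and a space of shift-invariant vectors. The latter is spanned by $(\mathbf 1,\eta\mathbf 1)$ if $\varepsilon=1$, by Lemma \ref{eta}. If $\varepsilon=-1$, it is the whole plane of such vectors, in which $s$ has no stable line. As $t\,t^\nu=\varepsilon$, the space $N'$ is stable under $s$. Hence $N$ is the span of the $\Gamma$-translates of $(\delta_A,\delta_B)$. Condition (S) holds already on $N'$, because $t$ is not a root of unity.

Split embedding problems over $\Q$ with abelian kernel have proper solutions \cite[\S16.4]{fj}. So a totally real cyclic field with group $\langle k\rangle$ embeds in a field with group $\Z/p\rtimes\langle k\rangle$. That field is totally real, since $p$ is odd. This proves the first claim.

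For $p=3$, any two nonempty proper subsets agree up to translation and complement. For $p=5$, take $A=\{1,4\}$, $B=\{2,3\}$, and $k=2$. For $p\ge7$, take $A=\{0,1,3\}$, $B=-A$, and $k=-1$. These have $\varepsilon=1$.

Finally let $p=a^2+b^2$ with $a,b>0$, and let $k=b/a\bmod p$. Then $k$ has order $4$, and $ka=b$ and $kb=-a$. Take $A=\{0,\ldots,a-1\}$ and $B=c+\{0,\ldots,b-1\}$, where $(1+k)c=a$ in $\Z/p$. Then
\[B(\zeta)B(\zeta^k)=\zeta^{a}\,\frac{(1-\zeta^b)(1-\zeta^{-a})}{(1-\zeta)(1-\zeta^k)}=-\frac{(1-\zeta^a)(1-\zeta^b)}{(1-\zeta)(1-\zeta^k)}=-A(\zeta)A(\zeta^k).\]
This expresses the Pythagorean tiling of the plane by squares of sides $a$ and $b$. Since $t\,t^\nu=-1$, the number $t$ is not of the form $\pm\zeta^j$.
\end{proof}

\begin{defn}
Suppose $m=2p-1$ is a prime power and a square, say $m=\rho^2$ with $\rho>0$. Let $\chi$ be the quadratic character of $\F_m$. The \emph{Paley matrix} $C$ is the symmetric matrix indexed by $\F_m\cup\{\infty\}$ with $C_{ab}=\chi(a-b)$, $C_{a\infty}=1$, and $C_{\infty\infty}=0$. It satisfies $C^2=m$. The \emph{Paley space} is its $p$-dimensional eigenspace $N=\ker(C-\rho)$, and $T(N)$ is the \emph{Paley torus}.
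\end{defn}

Invariantly, $C$ acts on the functions $f\colon\F_m^2\setminus\{0\}\to\Q$ with $f(\lambda v)=\chi(\lambda)f(v)$, through the kernel $\chi(\det(u,v))$. The semilinear group $\Gamma L_2(m)$ acts on these functions by signed permutations. It preserves or negates $C$ according as the determinant is a square or not. In particular, the two eigenspaces of $C$ differ by a signed permutation. Since $\chi(-1)=1$, the group $P\Sigma L_2(m)$ acts on $N$. By $2$-transitivity, the commutant of $PSL_2(m)$ on the whole space is spanned by $1$ and $C$. So $N$ is irreducible under $PSL_2(m)$.

\begin{prop}\label{palex}
Let $F$ be a totally real field of degree $2p$ whose Galois group, as a permutation group, lies between $PSL_2(m)$ and $P\Sigma L_2(m)$. Then the Paley torus is, in every weight, the Hodge group of a $V$ whose endomorphism algebra is a CM extension of $F$.
\end{prop}

\begin{proof}
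The orthogonal projection onto $N$ has diagonal entries $\frac12$ and other entries $\pm\frac1{2\rho}$, so (S) holds. It remains to recall the classical construction of a sign vector in $N$. Take $h\colon\F_m/\F_\rho\to\{\pm1\}$ with sum $1$. Put $\delta(\infty)=1$ and $\delta(a)=h(a+\F_\rho)$. The sum of $\chi$ over $\F_\rho$ is $\rho-1$. Its sum over any other coset is $-1$, because $\F_\rho^\times$ permutes those cosets transitively. Therefore $(C\delta)(\infty)=\rho$ and $(C\delta)(a)=1+(\rho-1)\delta(a)-(1-\delta(a))=\rho\,\delta(a)$.
\end{proof}

\subsection{The Classification}
We use two consequences of the classification of finite simple groups.
\begin{enumerate}
\item[(C1)] A nonabelian simple transitive group of degree $p$ is $2$-transitive. It is $A_p$, $PSL_2(11)$, $M_{11}$, $M_{23}$, or a group $PSL_e(m)$ with $\gcd(e,m-1)=1$ acting on points or hyperplanes \cite{guralnick}.
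\item[(C2)] A simple primitive group of degree $2p$ is either $A_5$ acting on ten pairs, or $2$-transitive. In the latter case it is $A_{2p}$, $M_{22}$, or $PSL_2(2p-1)$ acting on the projective line \cite{ls}.
\end{enumerate}
The point stabilizers in (C1) are $A_{p-1}$, $A_5$, $M_{10}$, $M_{22}$, and $\F_m^{e-1}\rtimes GL_{e-1}(m)$. Each has cyclic abelianization.

\begin{prop}\label{classify}
Let $\Gamma$ be a group of signed permutations of $M=\Q^\Omega$ that contains $-1$ and is transitive on $\Omega$. Let $N$ be the span of the translates of a sign vector $\delta$. Assume \textup{(S)} and $\dim N\le2p-2$. Then $G=\Gamma/\{\pm1\}$ is faithful on $\Omega$, and up to a signed permutation one of the following holds.
\begin{enumerate}
\item $N$ is a cyclic space. Moreover $G$ has two blocks of size $p$, or $p=5$.
\item $N$ is the Paley space, and $PSL_2(m)\subseteq G\subseteq P\Sigma L_2(m)$.
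\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the Sylow subgroup.} A Sylow $p$-subgroup $P$ of $\Gamma$ has two orbits of length $p$ on $\Omega$, and has order $p$ or $p^2$. After changing signs, $P$ permutes the basis vectors. Its nontrivial rational constituents in $M$ are two irreducible modules of dimension $p-1$, one for each orbit.

A sum of $p$ signs is nonzero, so $N^P\ne0$. As $\dim N\le 2p-2$, the space $N$ has at most one nontrivial constituent. By (S), the group $P$ acts nontrivially on the projection of $N$ to each orbit. So the two modules are isomorphic, $|P|=p$, and
\[N=N'\oplus N^P,\qquad d:=\dim N\in\{p,p+1\},\]
with $N'$ of the form \eqref{nprime} for some $t\in\Q(\zeta)^\times$. We will also use the following fact.
\begin{equation}\tag{O}
\text{No translate $y$ of $\delta$ is orthogonal to all translates other than $\pm y$.}
\end{equation}
Otherwise every translate would have this property. As $d\ge3$, there would be three pairwise orthogonal sign vectors of length $2p$. That requires $4\mid2p$.

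\emph{Step 2: if a signed permutation $s$ stabilizes $N$, normalizes $P$, and exchanges its two orbits, then $N$ is cyclic.} Passing to an odd power, we may assume that the order of $s$ is a power of $2$. Then $s^2$ fixes a point of the first orbit. Take this point and its image under $s$ as origins, and change the sign of the second half of the basis if necessary. Then $s$ has the form \eqref{swap}, and the stability of $N'$ gives $t\,t^\nu=\varepsilon$. Some translate $(\delta_A,\delta_B)$ of $\delta$ is not fixed by $P$. For this translate, $A$ and $B$ are nonempty and proper, and $t=B(\zeta)/A(\zeta)$.

If $\varepsilon=-1$, then $s$ has no stable line in $M^P$, so $N^P=M^P$. If $\varepsilon=1$, Lemma \ref{eta} puts every translate not fixed by $P$ in $N_0=N'\oplus\Q(\mathbf 1,\eta\mathbf 1)$. The only $P$-fixed sign vectors outside $N_0$ are $\pm(\mathbf 1,-\eta\mathbf 1)$, which are orthogonal to $N_0$. By (O) they are not translates, so $N=N_0$.

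If $t=\pm\zeta^a$, then $\varepsilon=1$ and $N_0$ is the graph of a signed shift, contrary to (S). So $t$ is not a root of unity. In particular $k\ne1$, and $k$ has even order. Thus $N$ is a cyclic space.

\emph{Step 3: $G$ is faithful on $\Omega$.} Let $\Gamma_1$ be the subgroup of diagonal matrices in $\Gamma$. Grouping the coordinates by their characters under $\Gamma_1$ gives a system of blocks. The space $N$ is the direct sum of its intersections with the corresponding coordinate subspaces, and these intersections have equal dimensions. Blocks of size $1$ would give $N=M$. For blocks of size $2$ the intersections would be lines. Two coordinates would then be proportional on $N$, and equal up to sign since $\delta\in N$, contrary to (S). Blocks of size $p$ would be the orbits of $P$, contrary to the form of $N'$. Hence there is one block, and $\Gamma_1=\{\pm1\}$.

\emph{Step 4: a splitting that cannot occur.} Suppose the basis is written $e_j,e_j'$ with $j\in\Z/p$, and $P$ shifts the index. Let $\omega\in\{1,\ii\}$ and put $y_j^\pm=e_j\pm\omega e_j'$. Let $M^\pm$ be the $\Q(\ii)$-span of the $y_j^\pm$. We claim that $N\otimes\Q(\ii)$ is not the sum of its intersections $N^\pm$ with $M^\pm$.

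Suppose it is. Since $N'$ remains irreducible over $\Q(\ii)$, the group $P$ acts trivially on one of the summands, say $N^-$. If $\omega=\ii$, then $N^+$ is the conjugate of $N^-$, so $P$ acts trivially on $N$, which is false. Let $\omega=1$. By (S) we have $N^-\ne0$, so $N^-$ is spanned by $y=\sum y_j^-$. On each pair of coordinates, a sign vector equals $\pm y_j^+$ or $\pm y_j^-$. So a sign vector in $N$ either lies in $M^+$ or equals $\pm y$. As $N\not\subseteq M^+$, the vector $y$ is a translate of $\delta$. This contradicts (O).

Now let $Y$ be a minimal normal subgroup of $G$, with preimage $\tilde Y$ in $\Gamma$. Its orbits have size $p$, $2$, or $2p$.

\emph{Step 5: orbits of size $p$.} These are the two orbits of $P$, and they are blocks. Their stabilizer has index $2$ in $\Gamma$ and contains $P$. By the Frattini argument, some element of the normalizer of $P$ exchanges them. Step 2 gives (1).

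\emph{Step 6: orbits of size $2$ do not occur.} Here $Y$ is an elementary abelian $2$-group. Label its orbits $\{e_j,e_j'\}$ as in Step 4. The group $\tilde Y$ acts on each coordinate plane through the dihedral group $\mathcal D$ of its eight signed permutations.

By minimality, the commutator pairing $Y\times Y\to\{\pm1\}$ is trivial or nondegenerate. If it is nondegenerate, then $\tilde Y$ is extraspecial with a faithful representation of dimension $2$, so $\tilde Y\cong\mathcal D$. Its characteristic cyclic subgroup of order $4$ contradicts minimality. So $\tilde Y$ is abelian. Some element of it exchanges the lines through $e_0$ and $e'_0$. Hence, for a suitable $\omega$, the vectors $y_j^\pm$ are eigenvectors of $\tilde Y$, with characters $\psi_j^+\ne\psi_j^-$.

The sets $\{\psi_j^+\}$ and $\{\psi_j^-\}$ are orbits of $P$. By Step 4 they are not disjoint. So they coincide, they have $p$ elements, and $\psi_j^-=\psi_{j+h}^+$ for some $h\ne0$. If $\omega=\ii$, then $\psi_j^-=\overline{\psi_j^+}$, which gives $2h=0$ in $\Z/p$. So $\omega=1$. The eigenspaces of $\tilde Y$ are the planes $\langle y_{j+h}^+,y_j^-\rangle$, and $N$ meets each in a line. These lines are spanned by vectors $\alpha y_{j+h}^++\alpha' y_j^-$, where $\alpha\alpha'\ne0$ by (S). Consequently $\delta$ involves equally many of the $y_j^+$ and of the $y_j^-$. But for each $j$ it involves exactly one of $y_j^+$ and $y_j^-$, and $p$ is odd. This is a contradiction.

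From now on $Y$ is transitive. Its order is divisible by $2p$ but not by $p^2$, so it is nonabelian and simple. The group $Y'=[\tilde Y,\tilde Y]$ is perfect, contains $P$, and maps onto $Y$ with kernel contained in $\{\pm1\}$.

\emph{Step 7: $Y$ is primitive.} Otherwise $Y$, having no subgroup of index $2$, has $p$ blocks $\{e_j,e_j'\}$. By (C1) it is $2$-transitive on them. The stabilizer $Y_0'\subset Y'$ of a block acts on the plane $\langle e_0,e'_0\rangle$ through a subgroup of $\mathcal D$ that exchanges the two axes. This subgroup is proper, since the stabilizers in (C1) do not map onto the four-group $\mathcal D/\{\pm1\}$. So it is abelian. For a suitable $\omega$, the vectors $y_0^\pm$ are then eigenvectors of $Y_0'$ with distinct characters $\psi^\pm$, whose values are fourth roots of unity. Thus $M^\pm$ is the monomial representation of $Y'$ induced from $\psi^\pm$.

One of the characters, say $\psi^+$, is nontrivial. As $Y'$ is perfect, $M^+$ then has no $Y'$-stable line. Under $P$ it is the sum of a line and an irreducible module. So it is irreducible under $Y'$, with commutant $\Q(\ii)$.

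By Step 4, the modules $M^+$ and $M^-$ have a common constituent. So there is a nonzero equivariant map $\Theta\colon M^+\to M^-$. In the bases $y_j^\pm$ its diagonal entries vanish, because $\psi^+\ne\psi^-$. By $2$-transitivity we may scale it so that all other entries are fourth roots of unity. The matrix $\Theta^*\Theta$ commutes with $Y'$ and is therefore scalar. But each of its off-diagonal entries is a sum of $p-2$ fourth roots of unity, hence congruent to $1$ modulo $1+\ii$. This is a contradiction.

\emph{Step 8: the primitive groups.} We apply (C2). Suppose $Y=A_5$ acts on pairs. In $SL_2(5)$, the element $-1$ is a square in the stabilizer of a point, so it cannot act by $-1$ on the corresponding rational line. Hence $Y'=A_5$, and $M$ is induced from the trivial or the sign character of $S_3$. That is, $M$ is the permutation module on pairs or $\bigwedge^2\Q^5$. Its rational constituents have dimensions $1,4,5$ or $4,6$, and are stable under $S_5$. The normalizer of $P$ in $S_5$ is transitive on pairs, so Step 2 gives (1).

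Suppose $Y$ is $2$-transitive. We argue as for regular two-graphs \cite{taylor}. The orthogonal projection onto $N$ has the form $\frac d{2p}+\alpha S$, where $\alpha\in\Q^\times$ and $S$ is symmetric with zero diagonal and all other entries $\pm1$. So $S$ has two eigenvalues $\rho_1,\rho_2$, of multiplicities $d$ and $2p-d$. They are rational, hence integers. The diagonal of $S^2$ and the trace of $S$ give
\[\rho_1\rho_2=-(2p-1),\qquad d\rho_1+(2p-d)\rho_2=0.\]
Both eigenvalues are odd, and $p+1$ and $p-1$ have different $2$-adic valuations. So $d\ne p+1$. Therefore $d=p$, and $m=2p-1=\rho_1^2$ is a square. This excludes $M_{22}$, while $|P|=p$ excludes $A_{2p}$.

Thus $Y=PSL_2(m)$, and $Y'$ is a quotient of $SL_2(m)$. The module $M$ is induced from a character of order at most $2$ of a Borel subgroup. The trivial character gives constituents of dimensions $1$ and $m$, so the character is $\chi$. Hence $N$ is an eigenspace of the Paley matrix.

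Finally, $Y$ has trivial centralizer in $\mathrm{Sym}(\Omega)$, and $G\subseteq P\Gamma L_2(m)$. An element of $\Gamma$ and an element of $\Gamma L_2(m)$ inducing the same permutation of $\Omega$ differ by a diagonal matrix. This matrix commutes with the perfect group $Y'$, so it is scalar. As $\Gamma$ preserves $N$, we get $G\subseteq P\Sigma L_2(m)$, which is (2).
\end{proof}

\section{Main Results}\label{results}

\subsection{Hodge Numbers $(n,0,\ldots,0,n)$}

\begin{thm}\label{main1}
Fix a weight $w\ge1$, an Albert type, and positive integers $g,q,r$ with $q\mid r$, where $q=1$ for Type I and $q=2$ for Types II and III. The following are equivalent.
\begin{enumerate}
\item There is a simple polarizable Hodge structure $V$ with Hodge numbers $(n,0,\ldots,0,n)$ and these invariants such that $Hg(V)^{\mathrm{der}}\ne Lef(V)^{\mathrm{der}}$.
\item One of the corresponding conditions in Table \ref{exotic} holds.
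\end{enumerate}
When \textup{(2)} fails, $Hg(V)=Lef(V)$ for Types I, II, and III. For Type IV, the Hodge group is then generated by $Lef(V)^{\mathrm{der}}$ and the torus with rational cocharacter space $N$.
\end{thm}

\begin{proof}
Combine Propositions \ref{nec123}, \ref{ex123}, \ref{nec4}, and \ref{ex4} with Lemma \ref{center}.
\end{proof}

\begin{cor}\label{byn}
Fix $w$ and $n$. There is no exotic $V$ of weight $w$ with Hodge numbers $(n,0,\ldots,0,n)$ if and only if $n$ is $1$, a prime, or a product of two distinct primes that is not of the form $\binom aj$ with $2\le j<a/2$. The excluded products are $35$ and the triangular ones greater than $6$.
\end{cor}

\begin{proof}
If $n$ has at least three prime factors, counted with multiplicity, use U3 with $r$ prime and $q=1$. If $n$ is the square of an odd prime or one of the binomial coefficients in the statement, use U1. If $n=4$, use S2 or O2 with $r=8$ and Type I.

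Now let $n$ be squarefree with at most two prime factors. For Type IV we have $n=gqr$. This excludes U2 and U3, and U1 forces $k=1$ and $n=\binom aj$ with $j\ge2$. For the other types, $2n=gqr$ has at most three prime factors and is not divisible by $8$. This leaves only S1 and O1. In those cases $r/2=\binom{2j-1}{j-1}$ is a composite divisor of $n$, so it equals $n$.

For the last claim, the prime factors of $\binom aj$ are at most $a$. If $3\le j<a/2$ and $a\ge8$, then $\binom aj\ge a(a-1)$, which exceeds the product of any two distinct primes up to $a$. This leaves $j=2$ and $\binom73=35$.
\end{proof}

\subsection{Hodge Numbers $(2p,0,\ldots,0,2p)$}

\begin{thm}\label{main2}
Let $p$ be an odd prime. Let $V$ be a simple polarizable Hodge structure of weight $w\ge1$ with Hodge numbers $(2p,0,\ldots,0,2p)$ and endomorphism algebra $L$. Exactly one of the following holds.
\begin{enumerate}
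\item $Hg(V)=Lef(V)$.
\item $L$ is a CM field containing an imaginary quadratic field $E$ of Weil type, and $Hg(V)=Lef_E(V)$.
\item $p=5$, $w$ is odd, $L=\Q$, and $Hg(V)_\C$ is the image of $SL(6)$ acting on $\bigwedge^3\C^6$.
\item $p=5$, $L$ is imaginary quadratic with multiplicities $\{4,6\}$ on $V^{w,0}$, and $Hg(V)_\C$ is the image of $GL(5)$ acting on $\bigwedge^2\C^5$ and its dual.
\item $L$ is a CM field of degree $4p$, and $Hg(V)_\C$ is conjugate to a cyclic torus or to the Paley torus. In this case $F$ has a quadratic subfield, or $2p-1$ is a square.
\end{enumerate}
Cases \textup{(1)--(4)} occur, and \textup{(2)} occurs with $[L:\Q]$ equal to each of $2$, $4$, $2p$, $4p$. Every cyclic torus occurs. The Paley torus occurs whenever there is a field $F$ as in Proposition \ref{palex}.
\end{thm}

\begin{proof}
Suppose $V$ is exotic. By Corollary \ref{byn}, $2p=\binom aj$ with $2\le j<a/2$. Then $\binom a2\le2p\le2a$, so $a=p=5$. Table \ref{exotic} leaves S1 with $r=20$ and U1 with $r=10$, both with $g=q=1$. The proofs of Propositions \ref{nec123} and \ref{nec4} show that the representations are $\bigwedge^3\C^6$ and $\bigwedge^2\C^5$. In the second case, the eigenvalues of $\varpi_1$ have multiplicities $4$ and $6$. So $\delta\ne0$ and the center has dimension $1$. We obtain (3) and (4).

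Suppose $V$ is not exotic. For Types I, II, and III we have (1). For Type IV we have $2p=gqr$ with $q\mid r$, so $q=1$ and $L$ is a field. By Lemma \ref{center}, we are in case (1) or (2) as soon as $N$ has codimension at most $1$ in $M$. We check this for each $g$.

For $g=1$ it is clear. For $g=2$, the entries of $\delta$ are odd because $r=p$, so $N\ne0$. Let $g=p$, so that $r=2$. Some place is active, and $\delta$ vanishes there. On the other hand $\delta\ne0$, since otherwise $W_\sigma\cong W_{\bar\sigma}$. So $\delta$ is not fixed by a Galois element of order $p$, which permutes the $p$ places cyclically. Hence $\dim N\ge p-1$. For $g=2p$, either $\dim N\ge2p-1$ or Proposition \ref{classify} gives (5). The five cases are distinguished by the derived group and the dimension of $Hg(V)$.

Cases (3) and (4) occur by Theorem \ref{main1}, and the tori occur by Propositions \ref{cycex} and \ref{palex}. For (2), apply Corollary \ref{recipe} to $F_0=FE$, where $F$ has Galois group $S_g$. Take for $G$ the special unitary group of a hermitian form of rank $r$ over $F_0$. On the embeddings extending a fixed embedding of $E$, prescribe $\delta$ to be
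\[(0),\qquad(p-2,\,2-p),\qquad(2,-2,0,\ldots,0),\qquad(1,\ldots,1,-1,\ldots,-1)\]
for $g=1,2,p,2p$ respectively, with sum $0$ in each case. Then $N$ is the hyperplane of vectors with sum $0$, and the $W_\sigma$ are non-isomorphic. For $g=2p$, a nonconstant sign vector with nonzero sum gives $N=M$ instead, which is case (1).
\end{proof}

\begin{cor}\label{dims}
When $n=2p$ and $L$ is a CM field of degree $4p$, the dimensions of $Hg(V)$ that occur are exactly $2p$ and $2p-1$, together with $p$ if $p\ge5$ and $p+1$ if $p\equiv1\bmod4$. \qed
\end{cor}

\begin{rem}
For $p\ge7$, the example $A=\{0,1,3\}$, $B=-A$, $k=-1$ has $|\Gamma|=4p$. So $L/\Q$ is Galois, while $\dim Hg(V)=p$. This can be seen independently. The example is the reflex of the CM type defined by $A$ on a CM field of degree $2p$ with dihedral closure (compare \cite{dod84}), and a reflex type is primitive and has the same rank as the original type. Hence the lower bound $2p-1$, which \cite[Proposition 11.7]{flapan} quotes from \cite{tan01}, does not hold for all Galois $L$. Moreover, the convolution identity $1_B*\delta_A=1_A*\delta_B$ yields a Hodge class of codimension $3$ that is not a polynomial in divisors. So the example also conflicts with the assertion about normal CM fields in the abstract of \cite{tan99}.
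\end{rem}

\begin{rem}\label{igp}
The hypothesis on $F$ in the Paley case reflects a real obstruction. Let $\ell$ be the characteristic of $\F_m$. Identify $\F_m^2$ with $\F_{m^2}$, so that $\det(u,v)=(uv^m-u^mv)/\theta$ with $\theta^m=-\theta$. The two orbits of $P$ on the projective line are represented by the squares and the nonsquares. The normalizer of $P$ in $\Gamma L_2(m)$ consists of the maps $v\mapsto av^{\ell^e}$. Such a map exchanges the orbits exactly when $\chi(a^{m+1})=-1$. Since $\theta^2$ is a nonsquare in $\F_m$, it preserves $C$ exactly when $\chi(a^{m+1})=(-1)^{(\ell^e-1)/2}$.

If $\ell\equiv3\bmod4$, Step 2 therefore shows that the Paley torus is also cyclic, so it occurs unconditionally. If $\ell\equiv1\bmod4$, apply Proposition \ref{classify} to the group of all signed permutations stabilizing $N$. This group is primitive and $p\neq5$, so it is $\{\pm1\}\times P\Sigma L_2(m)$. None of its elements both normalizes $P$ and exchanges the orbits, so $N$ is not cyclic. Hence the Paley torus is a Hodge group if and only if a field as in Proposition \ref{palex} exists. The first such case is $p=13$, $m=25$.
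\end{rem}

\section{Applications to the Hodge Conjecture for Abelian Varieties}\label{applications}

Let $X$ be a simple complex abelian variety, and let $V=H^1(X,\Q)$. For a subfield $E\subseteq L$, the top exterior power of $V$ over $E$ lies in $H^*(X,\Q)$. When it consists of Hodge classes, its elements are called \emph{Weil classes}. We say that $X$ has property (W) if, for every $k$, the Hodge ring of $X^k$ is generated by divisor classes and pullbacks of Weil classes under homomorphisms $X^k\to X$.

If $Hg(V)=Lef(V)$ and $L$ is not of Type III, then divisors alone generate these rings \cite{murty84}. The following is a form of \cite[Proposition 3.8]{murty00}.

\begin{lem}\label{fft}
Suppose either that $L$ is a definite quaternion algebra over $\Q$ containing the imaginary quadratic field $E$ and $Hg(V)=Lef(V)$, or that $L$ is a CM field and $Hg(V)=Lef_E(V)$. Then $X$ has property \textup{(W)}, and only the Weil classes of $E$ are needed.
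\end{lem}

\begin{proof}
We apply the first fundamental theorem of invariant theory to $H^*(X^k,\C)=\bigwedge^*(V_\C^{\oplus k})$. In the first case $V_\C^{\oplus k}=W\otimes\C^{2k}$. The invariants of $SO(W)$ are generated by those of degree $2$ and by the space $\bigwedge^rW\otimes\mathrm{Sym}^r\C^{2k}$.

In the second case, the invariants of the derived group are generated by the pairings between $W_\sigma$ and $W_{\bar\sigma}$ and by the spaces $D_\sigma=\bigwedge^rW_\sigma\otimes\mathrm{Sym}^r\C^k$. Each product $D_\sigma D_{\bar\sigma}$ consists of polynomials in the pairings. Invariance under the center then leaves, besides the pairings, only the two spaces $\bigotimes_{\sigma\mid\tau}D_\sigma$ with $\tau\in\mathrm{Hom}(E,\C)$.

Each of these additional spaces is irreducible under $GL_k(L\otimes\C)$, in which $GL_k(L)$ is Zariski dense. Each contains a nonzero complex combination of pullbacks of Weil classes of $E$. So each lies in the span of such pullbacks.
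\end{proof}

\begin{cor}
Every simple complex abelian variety of dimension $n$ has property \textup{(W)} if and only if $n$ is $1$, $6$, or a prime.
\end{cor}

\begin{proof}
For $n=1$ or $n$ prime, divisors suffice \cite{tan82,ribet}. For $n=6$, only cases (1) and (2) of Theorem \ref{main2} occur. When $n=2p$, Type III forces $g=1$, because $SO(2)$ has no irreducible semisimple subgroup. So Lemma \ref{fft} applies wherever divisors do not suffice.

Conversely, if $X$ has property (W), then any subgroup of $Lef(V)$ fixing the Weil classes lies in $Hg(V)$. The derived group of $Lef(V)$ fixes them, so $V$ is not exotic. By Corollary \ref{byn}, it remains to give counterexamples when $n$ is a product of two distinct primes and $n\ne6$. Note that $Lef(V)$ fixes the Weil classes of every totally real subfield of $L$.

Let $n=gr$ with $g$ and $r$ odd primes. Apply Corollary \ref{recipe} to $F_0=FE$ and a special unitary group of rank $r$. Make every place active, with $\delta=r-2$ on all embeddings extending a fixed embedding of $E$. The center of $Hg(V)$ has dimension $1<g$, so $Hg(V)\ne Lef(V)$. But $V$ has odd dimension over every CM subfield of $L$, so these subfields give no Weil classes. Hence (W) fails.

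Let $n=2p$ with $p\ge5$, and take $V$ whose Hodge group is a cyclic torus of dimension $p$. CM subfields of degree $4$ or $4p$ give classes of odd degree. Weil classes from subfields of degree $2p$ are divisor classes. Finally, $L$ has at most two imaginary quadratic subfields. So a subtorus of $U_L$ of dimension at least $2p-2>p$ fixes all Weil classes, and (W) fails.
\end{proof}

The last corollary, and nothing else in this paper, uses the recent theorem that the Hodge Conjecture holds for all complex abelian varieties of CM type \cite{openai}; see \cite[Theorem 2.1]{milne} for an account.

\begin{cor}
Let $X$ be a simple complex abelian variety of dimension $2p$, not in case \textup{(3)} or \textup{(4)} of Theorem \ref{main2}. The Hodge Conjecture holds for all powers of $X$, unless $X$ is of Type III, or $X$ is not of CM type and $L$ is a CM field containing an imaginary quadratic field of Weil type. In those two cases, the conjecture for all powers of $X$ is equivalent to the algebraicity of the Weil classes of one imaginary quadratic field on $X$ itself.
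\end{cor}

\begin{proof}
The CM case is covered by \cite{openai}. Otherwise we are in case (1) or (2) of Theorem \ref{main2}. Apply \cite{murty84} or Lemma \ref{fft}.
\end{proof}

\end{document}
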